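# Shellability and torsion for partitions with restricted block sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the filter of the partition lattice generated by one integer partition of $n$. We prove the conjecture of Ehrenborg and Readdy that knapsack partitions give shellable filters, and we establish a near converse. If the filter is shellable or Cohen–Macaulay, the distinct parts split into two knapsack partitions and number at most $\log_\varphi(n+1)$, where $\varphi$ is the golden ratio. The Fibonacci numbers show that this bound is sharp for the Cohen–Macaulay property. Consequently only $\exp(\Theta(\log^2 n))$ partitions of $n$ give shellable filters. Once the number of distinct parts exceeds a fixed power of $\log n$, the homology always has torsion.

## 1 Introduction

Wachs [17] proved that the lattice of set partitions with block sizes divisible by a fixed integer is shellable. Ehrenborg and Readdy [9] placed this lattice in a larger family, the filters of the pointed partition lattice determined by block sizes, and asked which of these are shellable. They conjectured that this is so for the filter generated by a *knapsack partition*, an integer partition whose sub-multisets have distinct sums. Ehrenborg and Jung [8] found the homotopy type and homology representation of the knapsack filters. Ehrenborg and Hedmark [7] expressed the complex homology of every filter in the family through links in a complex of compositions.

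The same posets govern the orbit arrangements of Björner [2], who conjectured that their complements have torsion-free cohomology. For knapsack partitions, Kozlov [12] proved that the unpointed intersection lattice is shellable, which gives Björner's conjecture in that case. He also gave non-shellable examples. These results leave open how far beyond the knapsack partitions good behavior extends.

We show that it extends very little. Let $\lambda$ be a partition of $n$ with $d$ distinct parts. Theorem 3.1 proves the Ehrenborg–Readdy conjecture. Theorem 4.4 is the near converse: shellability or the Cohen–Macaulay property forces $d\le\log_\varphi(n+1)$, whatever the multiplicities of the parts. This determines the number of shellable cases up to a constant factor in the exponent. In Section 5 we show that the Fibonacci partitions are Cohen–Macaulay and come within one part of the bound.

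Theorem 6.3 shows that *every* $\lambda$ with $d\ge(2+\log_2 n)^C$ produces torsion, where $C$ is an absolute constant. Thus Björner's conjecture holds for only quasi-polynomially many of the $\exp(\Theta(\sqrt n))$ partitions of $n$.

## 2 Filters, compositions and packings

We view a partition $\lambda$ of $n$ as a multiset with $p$ parts, not all equal to $1$. Let $A$ be its set of distinct parts and $d=|A|$. Write $\Sigma S$ for the sum of a multiset $S$. Homology is reduced and integral unless stated otherwise. Shellability is meant in the non-pure sense of [4].

A pointed partition of $[N]=\{1,\dots,N\}$ consists of a possibly empty zero block and a partition of the remaining elements. Ordered by merging blocks, these form a lattice $\Pi_N^\bullet\cong\Pi_{N+1}$. We consider three posets, each with a minimal element $\hat0$ adjoined.

- $\Pi^\bullet(\lambda,m)$ is the filter of $\Pi^\bullet_{n+m}$ generated by the pointed partitions with zero block of size $m$ and other block sizes $\lambda$.
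- $\Pi(\lambda)$ is the filter of $\Pi_n$ generated by the partitions with block sizes $\lambda$. It is isomorphic to a lower interval of $\Pi^\bullet(\lambda,m)$.
- $\Pi_\lambda$ consists of the joins of atoms of $\Pi(\lambda)$.

We write $\overline P$ for $P-\{\hat0,\hat1\}$.

Suppose $y$ lies above an atom $x$, and every block of $y$ split by $x$ contains a non-singleton block of $x$. Then $y\in\Pi_\lambda$, since permuting elements within the blocks of $y$ turns $x$ into atoms with join $y$. In particular $\hat1\in\Pi_\lambda$, and $\Pi_\lambda=\Pi(\lambda)$ when $\lambda$ has no repeated part.

Sending an element to the join of the atoms below it is an order-preserving, decreasing map. Hence the interval $(\hat0,y)$ of $\Pi(\lambda)$ is homotopy equivalent to that of $\Pi_\lambda$ if $y\in\Pi_\lambda$, and is contractible otherwise.

To a set partition $y$ associate the subspace $U_y$ of vectors that are constant on its blocks. The subspaces of the atoms form the *orbit arrangement* of $\lambda$, in $\mathbb R^n$ or $\mathbb C^n$. For its complement $M$, the Goresky–MacPherson formula [11] reads
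$$\widetilde H^i(M)\cong\bigoplus_{y\in\Pi_\lambda-\{\hat0\}}\widetilde H_{\operatorname{codim}_{\mathbb R}U_y-2-i}(\hat0,y).\tag{2.1}$$

**Definition 2.1.** A *packing* of $\lambda$ into a composition $\vec c=(c_1,\dots,c_k)$ distributes the parts among $k$ bins so that the parts in bin $i$ have sum $c_i$.

Identify a composition with its set of $k-1$ proper partial sums. The compositions admitting a packing then form a simplicial complex $\Delta_\lambda$; see [14]. Let $L(\lambda;\vec c\,)$ be the link of the face $\vec c$. It has dimension $p-k-1$. Its vertices are *cuts* $(i,x)$ with $0<x<c_i$. A set of cuts is a face if some packing, with each bin suitably ordered, realizes every cut $(i,x)$ in it as a partial sum of bin $i$.

Part (a) below is an integral form of a consequence of [7], and the use of Quillen's lemma follows [8].

**Proposition 2.2.**

(a) *If $c_k\ge2$, then $\widetilde H_i(L(\lambda;\vec c\,))$ is a direct summand of $\widetilde H_{i+k-1}(\overline{\Pi(\lambda)})$, and of $\widetilde H_{i+k}(\overline{\Pi^\bullet(\lambda,m)})$ for $m\ge1$.*

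(b) *If every $L(\lambda;\vec c\,)$ has rational homology only in its top dimension, then $\Pi(\lambda)$ is Cohen–Macaulay over $\mathbb Q$.*

**Proof:** For a complex $\Delta$ with vertices in $[N]$, let $Q_N(\Delta)$ consist of the chains of non-empty subsets of $[N]$ whose sizes form a face of $\Delta$. This is Davis's basic construction for $\mathfrak S_N$. His homology formula [6, Theorem 8.1.2] gives
$$\widetilde H_i(Q_N(\Delta))\cong\bigoplus_{w}\widetilde H_{i-|D(w)|}(\operatorname{lk}_\Delta D(w)),\tag{2.2}$$
where $w$ ranges over the permutations in $\mathfrak S_N$ whose descent set $D(w)$ is a face.

(a) Send a chain $X_1\subset\dots\subset X_j$ to the pointed partition with blocks $X_1,X_2-X_1,\dots,X_j-X_{j-1}$ and zero block $[N]-X_j$. The chains sent weakly above a given $\pi\ne\hat1$ are the chains of unions of non-zero blocks of $\pi$. They form a subdivided simplex. Quillen's fiber lemma therefore gives
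$$\overline{\Pi(\lambda)}\simeq Q_{n-1}(\Delta_\lambda),\qquad \overline{\Pi^\bullet(\lambda,m)}\simeq Q_{n+m}(\Delta_\lambda*\{n\}).$$
Here the first equivalence uses $\Pi_n\cong\Pi^\bullet_{n-1}$. Every subset of $[N-1]$ is a descent set. Apply (2.2) to the face $\vec c$ in the first case and to the face $\vec c\cup\{n\}$ in the second.

(b) The complex $Q_n(\Delta_\lambda)$ is the part of the Coxeter sphere $S^{n-2}$ lying in the real orbit arrangement. By (2.2), its rational homology is concentrated in dimension $p-2$. By Alexander duality and (2.1), each interval $(\hat0,y)$ has rational homology only in its top dimension $p-|y|-1$, where $|y|$ is the number of blocks. All other intervals are intervals of $\Pi_n$. $\Box$

**Definition 2.3.** A sub-multiset $S$ of $\lambda$ is *free* if no sum of two or more of its elements is a part of $\lambda$.

The next lemma lets us isolate a few parts of $\lambda$ and ignore the rest.

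**Lemma 2.4.** *Let $\nu$ be a sub-multiset of $\lambda$ that can be packed into $\vec e$, and suppose that every bin in every such packing has free contents. Let $\vec c$ consist of the parts of $\lambda-\nu$, called spare bins, followed by $\vec e$. Then every packing of $\lambda$ into $\vec c$ has exactly one part in each spare bin. Hence $L(\lambda;\vec c\,)\cong L(\nu;\vec e\,)$.*

**Proof:** Call a spare bin *crowded* if it holds at least two parts. Suppose a crowded bin has size $s$. There are at least as many parts equal to $s$ as spare bins of size $s$. So some part equal to $s$ lies in a bin of $\vec e$ or in another crowded bin. Exchange this part with the contents of the first bin. This lowers the number of crowded bins by exactly one.

Repeat until no crowded bin remains. The last exchange moves two or more parts, whose sum is a part of $\lambda$, into a bin of $\vec e$. Afterwards the bins of $\vec e$ contain exactly $\nu$, contradicting the hypothesis. $\Box$

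## 3 Knapsack partitions

**Theorem 3.1.** *If $\lambda$ is a knapsack partition, then $\Pi^\bullet(\lambda,m)$ is CL-shellable for every $m\ge0$. Hence $\Pi(\lambda)$ is shellable.*

**Proof:** We give a recursive atom ordering [3]. The poset is graded. The interval above each atom is a partition lattice, in which every atom ordering is recursive [3, Theorem 5.1]. It therefore suffices to order the atoms with the following property. If $x'$ precedes $x$ and both lie below $y$, then some $z\le y$ covers both $x$ and an atom preceding $x$.

For an atom $x$, put $\omega_i(x)=(0,0)$ if $i$ is in the zero block. Put $\omega_i(x)=(|B|,\min B)$ if $i$ is in a non-zero block $B$. Order these pairs lexicographically, and order the atoms lexicographically by the words $\omega_1(x)\omega_2(x)\cdots$.

Given $x'$, $x$ and $y$, let $i$ be the first position where the two words differ. Let $B$ and $B'$ be the blocks of $x$ and $x'$ containing $i$, and let $Y$ be the block of $y$ containing $i$. We find a block $E\ne B$ of $x$ inside $Y$ and an element $l\in E$ with $l>i$.

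Suppose first that $B'$ is the zero block or that $\min B'<i$. Let $E$ be, respectively, the zero block of $x$ or the block of $x$ containing $\min B'$. Then $E\subseteq Y$, $|E|=|B'|$ and $E\cap[i-1]=B'\cap[i-1]$. Since $i\in B'$ and $i\notin E$, the block $E$ contains some $l>i$.

Suppose next that $B'$ is a non-zero block with minimum $i$. As $\lambda$ is a knapsack partition, $x$ and $x'$ have equally many non-zero blocks of size $|B'|$ inside $Y$. Equally many of these have minimum less than $i$. So $x$ has such a block $E$ with $\min E\ge i$. Equality would give $\omega_i(x)=\omega_i(x')$, so any $l\in E$ will do.

In both cases, exchanging $i$ and $l$ in $x$ gives an atom whose word agrees with that of $x'$ in the first $i$ positions. This atom precedes $x$. Take $z$ to be the result of merging $B$ and $E$ in $x$. $\Box$

## 4 A converse

The idea that an equality of sums can disconnect an interval goes back to Ziegler [18] and Kozlov [12].

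**Proposition 4.1.** *Suppose that two distinct free sub-multisets of $\lambda$ have the same sum. Then $\Pi(\lambda)$ has an open interval in which two different components contain an edge. If both multisets are subsets of $A$, the same holds for $\Pi_\lambda$.*

**Proof:** Pass to distinct sub-multisets $S$ and $S'$ of the given two, with a common sum $s$ and with $|S|+|S'|$ minimal. They have no part in common. Each has at least two elements, because the other is free. By minimality, no proper non-empty sub-multiset of $S$ has the same sum as a sub-multiset of $S'$.

Pack $S\cup S'$ into $(s,s)$. If the first bin holds $U\subseteq S$ and $U'\subseteq S'$, then $\Sigma(S-U)=\Sigma U'$. So the only packings are $(S,S')$ and $(S',S)$, and Lemma 2.4 applies. Let $y$ be a set partition whose block sizes are the resulting composition $\vec c$.

Every atom below $y$ induces one of the two packings. An element $x\in(\hat0,y)$ splits one of the last two blocks of $y$. The size of a piece cannot be a subsum of both $S$ and $S'$. Hence all atoms below $x$ induce the same packing. This divides $(\hat0,y)$ into two classes with no relations between them.

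Each class contains an edge: take an atom, and merge its blocks inside the last block of $y$. If $S$ and $S'$ are sets, then this merged partition and $y$ both belong to $\Pi_\lambda$. $\Box$

An interval as in Proposition 4.1 cannot occur in a shellable or Cohen–Macaulay poset. Together with Theorem 3.1, this gives an exact converse in one case.

**Corollary 4.2.** *Suppose $\lambda$ itself is free, as happens when its largest part is less than twice its smallest. Then $\Pi^\bullet(\lambda,m)$ is shellable if and only if $\lambda$ is a knapsack partition.*

For general $\lambda$ we must show that free sets are plentiful. A *circuit* is a minimal non-free subset of $A$. It has at least two elements, and its sum lies in $A$.

**Lemma 4.3.** *If distinct free subsets of $A$ have distinct sums, then no element of $A$ is the maximum of two circuits.*

**Proof:** We use the following *absorption* procedure. Let $X$ be free and let $u\in A$ exceed all elements of $X$. If $\{u\}\cup X$ is not free, it contains a circuit, and this circuit contains $u$. Replace the circuit by its sum and repeat. We end with a free set $\{u^*\}\cup X^*$ having the same sum, where $u^*\ge u$ and $X^*\subseteq X$.

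Suppose the lemma fails. Let $a$ be the largest element that is the maximum of two circuits, say $\{a\}\cup P$ and $\{a\}\cup P'$. Neither of the free sets $P$ and $P'$ contains the other. The circuits have distinct sums by hypothesis, say $s$ and $s'$ with $s<s'$. Put
$$t=s+\Sigma(P'-P)=s'+\Sigma(P-P').$$
Apply absorption to both expressions. The resulting free sets have the same sum, so they are equal. Apart from their maxima they lie in the disjoint sets $P'-P$ and $P-P'$. Hence both equal $\{t\}$, so $t\in A$. Note that $t>s'$.

Next, we have
$$s+s'=t+\Sigma\bigl(\{a\}\cup(P\cap P')\bigr),$$
and $\{a\}\cup(P\cap P')$ is free. Absorption gives a free set with sum $s+s'$ and maximum at least $t$. This set differs from $\{s,s'\}$, so $\{s,s'\}$ is not free. It is therefore a circuit with maximum $s'$.

The set $\{s'\}\cup(P-P')$ has sum $t\in A$, so it also contains a circuit with maximum $s'$. That circuit avoids $s$, because $s>a>\max P$. Thus $s'>a$ is the maximum of two circuits, a contradiction. $\Box$

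Let $f_1=f_2=1,\ f_3=2,\dots$ be the Fibonacci numbers.

**Theorem 4.4.** *Suppose that one of $\Pi^\bullet(\lambda,m)$, $\Pi(\lambda)$ and $\Pi_\lambda$ is shellable, or is Cohen–Macaulay over some field. Then $A$ is the union of two knapsack partitions, and*
$$f_{d+2}\le n+1 .$$
*In particular $d\le\log_\varphi(n+1)$.*

**Proof:** Both properties pass to intervals. By Proposition 4.1, distinct free subsets of $A$ have distinct sums. Form a graph on $A$ by joining the maximum of each circuit to one other element of that circuit. By Lemma 4.3 each vertex has at most one smaller neighbor, so the graph is a forest.

Every independent set of this forest is free. A proper two-coloring therefore splits $A$ into two free sets, and each of them is a knapsack partition.

A forest on $d$ vertices has at least $f_{d+2}$ independent sets [13]. Indeed, counting separately those that omit and those that contain a vertex of degree at most one gives at least $f_{d+1}+f_d$ by induction. These sets have distinct sums between $0$ and $n$. Finally, $f_{d+2}\ge\varphi^d$. $\Box$

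**Corollary 4.5.** *The number of partitions $\lambda$ of $n$ for which $\Pi(\lambda)$ is shellable is $\exp(\Theta(\log^2n))$. The same holds for $\Pi_\lambda$ and $\Pi^\bullet(\lambda,m)$, and for the Cohen–Macaulay property.*

**Proof:** At most $(n+1)^{2d}$ partitions of $n$ have $d$ or fewer distinct parts. With Theorem 4.4 this gives the upper bound.

For the lower bound we use the greedy count for sets with distinct subset sums; compare [5]. Put $k=\lfloor\frac12\log_3n\rfloor$. Choose $k$ positive integers at most $n/(2k+1)$, one after another, each avoiding the at most $3^k\le\sqrt n$ signed sums of the earlier ones. Add a last part to make the total $n$. It exceeds the sum of the others. We obtain at least
$$\frac1{k!}\left(\frac n{2k+1}-\sqrt n-1\right)^k=\exp(\Omega(\log^2n))$$
knapsack partitions without repeated parts, and Theorem 3.1 applies to them. $\Box$

## 5 Fibonacci partitions

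Call a partition *spherical* if every $L(\lambda;\vec c\,)$ has rational homology only in its top dimension. We count the empty partition as spherical.

Let $C(\lambda;\vec c\,)$ be the rational vector space spanned by the refinements of $\vec c$ that admit a packing, graded by number of entries. Its differential is the alternating sum of the merges of adjacent entries, omitting those that no longer refine $\vec c$. Up to a shift, this is the augmented chain complex of $L(\lambda;\vec c\,)$. So $\lambda$ is spherical exactly when each $C(\lambda;\vec c\,)$ has homology only in degree $p$.

**Lemma 5.1.** *If $\lambda$ is spherical and $N>\Sigma\lambda$, then $\lambda\cup\{N\}$ is spherical.*

**Proof:** Let $\vec c$ admit a packing of $\lambda\cup\{N\}$. Exactly one bin is large enough to hold $N$; let its size be $N+r$. If $r=0$, deleting this bin does not change the link.

Suppose $r>0$, and let $\vec c\,'$ be obtained by reducing the size of this bin to $r$. The refinements in which the last piece of the bin is not $N$ span a subcomplex. The quotient is $C(\lambda;\vec c\,')$ shifted by one, so it suffices to show that the subcomplex is acyclic.

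Filter it by the position $x<r$ in the bin at which the piece containing $N$ starts. Merging can only decrease $x$. For fixed $x$, the cut at $x+N$ can be freely added or removed. Hence each filtration quotient is acyclic. $\Box$

**Theorem 5.2.** *For $d\ge2$, the partition $\phi_d=\{f_2,f_3,\dots,f_{d+1}\}$ of $f_{d+3}-2$ has $d$ distinct parts, and $\Pi(\phi_d)$ is Cohen–Macaulay over $\mathbb Q$. Thus for this property the bound on $d$ in Theorem 4.4 is sharp to within one.*

**Proof:** We first claim that a subset of $\{f_2,\dots,f_j\}$ with sum at least $f_j$ has a subset with sum exactly $f_j$. This is clear if it contains $f_j$, which it must when $j\le3$. Otherwise it contains $f_{j-1}$, since $f_2+\dots+f_{j-2}=f_j-2$. Its other elements have sum at least $f_{j-2}$, and induction applies.

By Proposition 2.2(b), it suffices to show that $\phi_d$ is spherical. We use induction on $d$, and Lemma 5.1 covers $d\le2$. Let $d\ge3$, put $s=f_{d+1}$ and choose $N>\Sigma\phi_d$. By induction and Lemma 5.1, the partitions
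$$\alpha=\phi_{d-1}\cup\{N\}\qquad\text{and}\qquad\beta=\phi_{d-3}\cup\{s,N\}$$
are spherical. They have $d$ and $d-1$ parts. Note that $\beta$ arises from $\alpha$ by merging $f_{d-1}$ and $f_d$.

Fix $\vec c$. A *lift* of a composition is obtained by adding $N-s$ to one entry. Let $X$ be the direct sum of the complexes $C(\alpha;\tilde c)$ over the lifts $\tilde c$ of $\vec c$. Define $Y\subseteq X$ in the same way from $\beta$. Subtracting $N-s$ from the entry containing $N$ gives a surjective chain map $\rho:X\to C(\phi_d;\vec c\,)$.

Since $\Sigma\phi_{d-3}<s$, a basis element of $Y$ determines the entries that contain $s$ and $N$. Exchanging these two parts defines an involution $\tau$ of the complex $Y$, and $\rho\tau=\rho$. We show that $\ker\rho=(1-\tau)Y$.

Since $\Sigma\phi_d<3s$, each basis element $\vec e$ has at most two basis elements above it. Suppose it has two, the lifts at entries $i$ and $j$. Take a packing of $\phi_d$ into $\vec e$ with $s$ in bin $i$. Bin $j$ has size at least $s$, so it contains $f_d$, because $\Sigma\phi_{d-2}=s-2$. By the claim, it also contains parts with sum $f_{d-1}$. Exchanging these with the part $f_{d-1}$ if necessary, we may assume that bin $j$ contains both $f_d$ and $f_{d-1}$. Hence the lift at $i$ lies in $Y$, and $\tau$ sends it to the lift at $j$. This proves the assertion.

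Over $\mathbb Q$, the complex $(1-\tau)Y$ is a direct summand of $Y$, so it has homology only in degree $d-1$. Also $X$ has homology only in degree $d$. The long exact sequence of $\rho$ now shows that $C(\phi_d;\vec c\,)$ has no homology below degree $d$. $\Box$

## 6 Torsion

The chessboard complex $M_{5,5}$ consists of the non-attacking rook placements on a $5\times5$ board. It satisfies $\widetilde H_2(M_{5,5})\cong\mathbb Z/3$; see [15, Theorem 1.7]. We find it as a retract of a link, using five free sets with equal sums and no other coincidences.

Erdős and Sárközy [10] obtained disjoint sets with equal sums from sunflowers. Our way of excluding further coincidences is related to the spread families of [1].

**Lemma 6.1.** *Suppose that for some $b$, more than $(b!)^{16}$ free $b$-element subsets of $A$ have the same sum. Then there are free sets $P_1,\dots,P_5\subseteq A$, each with at least two elements and with a common sum $s$, that have the following property:*

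$(*)$ *If $U_i\subseteq P_i$ and $s$ divides $\pm\Sigma U_1\pm\dots\pm\Sigma U_5$, then each $U_i$ is empty or equals $P_i$.*

**Proof:** Take $b$ minimal; then $b\ge2$. Let $\mathcal P$ be a family of more than $(b!)^{16}$ free $b$-sets with sum $s$. Subsets of free sets are free. By minimality, for $0<j<b$ at most $(j!)^{16}((b-j)!)^{16}$ members of $\mathcal P$ contain a $j$-set with a prescribed sum. This is less than a fraction $\binom bj^{-16}$ of $\mathcal P$.

Choose $P_1,\dots,P_5$ independently and uniformly from $\mathcal P$. In a violation of $(*)$ we may replace $U_i$ by $P_i-U_i$ and change its sign. So we may assume that all $|U_i|\le b/2$, and that their maximum $j$ is positive.

Fix $j$, an index $i$ attaining it, and the four sets $P_l$ with $l\ne i$. The number of choices for the signs and the other four subsets is at most
$$2^5\left((j+1)\binom bj\right)^4\le32\binom bj^8 .$$
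Each choice determines $\Sigma U_i$, since $0<\Sigma U_i<s$. Hence $(*)$ fails with probability at most
$$5\sum_{1\le j\le b/2}32\binom bj^{-8}\le80\,b^{-7}<1.\qquad\Box$$

To apply this lemma we need many free sets. The main obstacle is circuits with two elements. The second half of the next proof is a variant of Szemerédi's cube lemma [16].

**Lemma 6.2.** *There are absolute constants $C_0,\gamma>0$ with the following property. If no integer is the sum of more than $2^{16}$ free two-element subsets of $A$, then at most $C_0d^{2-\gamma}$ pairs $(a,a')\in A^2$ satisfy $a+a'\in A$.*

**Proof:** By a *cube* we mean a set
$$\Bigl\{z+\sum_{j=1}^{18}(\pm g_j\pm h_j)\Bigr\}$$
whose $36$ real generators $g_j,h_j$ satisfy no non-trivial linear relation with coefficients in $\{0,\pm1,\pm2\}$.

We first show that $A$ contains no cube. Suppose it contains one. Form the set of the same shape with center $2z$ and generators $g_j+h_j$ and $g_j-h_j$. Its elements are the numbers $2z+\sum_j v_j$ with $v_j\in\{\pm2g_j,\pm2h_j\}$. Each $v_j$ is a sum of two distinct terms $\pm g_j\pm h_j$, which can be taken in either order. So each element of the new set is the sum of at least $2^{17}$ two-element subsets of the cube. By hypothesis these subsets are not free, so the new set lies in $A$.

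The new generators satisfy no non-trivial relation with coefficients in $\{0,\pm1\}$, which is all that this argument needs. Repeating it gives a cube in $A$ with center $4z$ and generators $2g_j,2h_j$. Since $z>0$, iteration produces arbitrarily large elements of $A$, which is impossible.

Now let $\delta d^2$ be the number of pairs in the statement, with $\delta>0$. Let $B_0$ be the set of $a\in A$ that are the first entry of at least $\delta d/2$ such pairs. Then $|B_0|\ge\delta d/2$. Write $r_B(x)=|B\cap(B-x)|$.

For $B\subseteq B_0$, at least $|B|\delta d/2$ pairs in $B\times A$ have their sum in $A$. The Cauchy–Schwarz inequality gives
$$\sum_x r_B(x)\,r_A(x)\ge|B|^2\delta^2d/4 .$$
Put $K=2\cdot5^{35}$ and $\theta(B)=|B|\delta^2/(8d)$. Any $K$ forbidden values of $x$ contribute at most $K|B|d$ to the sum. If $\theta(B)d\ge K$, this is at most half of the lower bound. Since $\sum_xr_A(x)=d^2$, some allowed $x$ then satisfies $r_B(x)\ge|B|^2\delta^2/(8d)$, that is,
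$$\theta\bigl(B\cap(B-x)\bigr)\ge\theta(B)^2 .$$

Start from $B_0$, for which $\theta(B_0)\ge\delta^3/16$. Successively choose $x_1,x_2,\dots$ and put $B_j=B_{j-1}\cap(B_{j-1}-x_j)$. At each step, forbid those $x$ for which $x$ or $2x$ is a combination of the earlier $x_i$ with coefficients in $\{0,\pm1,\pm2\}$.

If $(\delta^3/16)^{2^{35}}d\ge K$, we can perform $36$ steps, and $B_{36}$ is non-empty. Then $A$ contains a cube with generators $x_j/2$. Hence this inequality fails, which proves the lemma with $\gamma=2^{-35}/3$. $\Box$

**Theorem 6.3.** *There is an absolute constant $C$ with the following property. Let $\lambda$ be any partition of $n$ with at least $(2+\log_2n)^C$ distinct parts. Then $\mathbb Z/3$ is a direct summand of the homology of $\overline{\Pi(\lambda)}$, of $\overline{\Pi_\lambda}$, and of $\overline{\Pi^\bullet(\lambda,m)}$ for $m\ge1$. It is also a direct summand of the cohomology of the complements of the real and complex orbit arrangements.*

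**Proof:** We first verify the hypothesis of Lemma 6.1. Suppose it fails, so that Lemma 6.2 applies. Put $b=\lceil\log_2(2n)\rceil$; then $b\ge2$ and $d\ge b^C$.

A circuit of size $j$ is specified by its sum, which lies in $A$, one of its elements, and a free $(j-1)$-set whose sum is then known. So there are at most $d^2((j-1)!)^{16}$ circuits of size $j$.

A uniformly random $b$-subset of $A$ contains a given $j$-set with probability at most $(b/d)^j$. For $C$ large enough, it therefore contains a circuit with probability at most
$$C_0b^2d^{-\gamma}+d^2\sum_{j\ge3}\left(\frac{b^{17}}d\right)^j\le C_0b^2d^{-\gamma}+\frac{2b^{51}}d\le\frac12 .$$
Thus at least half of the $b$-subsets are free. Their sums lie in $[n]$, so
$$\frac12\left(\frac db\right)^b\le\frac12\binom db\le n\,(b!)^{16}.$$
This gives $d\le b^{17}(2n)^{1/b}\le2b^{17}$, a contradiction.

Take $P_1,\dots,P_5$ and $s$ from Lemma 6.1, and let $\nu$ be the union of the five sets. By $(*)$ the sets are disjoint, and they are the only subsets of $\nu$ with sum $s$. So the packings of $\nu$ into $\vec e=(s,s,s,s,s)$ are the bijections between the five sets and the five bins. By Lemma 2.4, the link $L=L(\nu;\vec e\,)$ is isomorphic to some $L(\lambda;\vec c\,)$ in which $\vec c$ has last entry $s\ge2$.

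For each vertex $(i,x)$ of $L$, property $(*)$ shows that exactly one $P_j$ has a subset with sum $x$. Sending $(i,x)$ to the square $(i,j)$ defines a simplicial map $L\to M_{5,5}$. Every rook placement extends to a bijection, so $(i,j)\mapsto(i,\min P_j)$ is a simplicial section of this map. Hence $\mathbb Z/3$ is a direct summand of $\widetilde H_2(L)$.

The theorem now follows from Proposition 2.2(a), the equivalence $\overline{\Pi(\lambda)}\simeq\overline{\Pi_\lambda}$, and the term $y=\hat1$ of (2.1). $\Box$

**Corollary 6.4.** *The number of partitions of $n$ whose orbit arrangement has a complement with torsion-free cohomology lies between $\exp(\Omega(\log^2n))$ and $\exp(O(\log^{C+1}n))$.*

**Proof:** Count as in Corollary 4.5. For the lower bound, every interval of a shellable poset has free homology, so (2.1) applies. $\Box$

## 7 Concluding remarks

Theorem 4.4 gives a necessary condition for shellability, and we have an exact criterion only in the case of Corollary 4.2. Is there a simple criterion for all $\lambda$? The Fibonacci partitions are a natural test. We have proved that their filters are Cohen–Macaulay over $\mathbb Q$, but not that they are shellable.

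The exponent $C$ produced by our proof is enormous. The knapsack partitions $\{1,2,4,\dots,2^{d-1}\}$ show that about $\log_2n$ distinct parts need not give torsion. Does a sufficiently large constant multiple of $\log n$ always suffice?

Finally, Corollary 4.5 determines the number of shellable cases only up to a constant in the exponent. We have not determined this constant even for knapsack partitions, where the question is tied to the problem of Cameron and Erdős [5] on counting sets with distinct subset sums.
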